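\documentclass[a4paper,11pt,reqno]{amsproc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}

\title{Primitive Schur Rings over Abelian $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The abelian groups of odd prime power order that carry a nontrivial
  primitive Schur ring are determined. A group of order $p^n$, $n\geq2$,
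  has one if and only if its largest cyclic factor is repeated or it is a
  direct sum of at least two subgroups of equal order. Necessity goes back
  to Bercov. Sufficiency comes from a construction which gives every group
  with a repeated largest factor and $n\geq3$ a Schur ring with the
  parameters of a nondegenerate quadratic form on $\F_p^n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite abelian group, partitioned into \emph{classes} such that
$\{0\}$ is a class and $-X$ is a class whenever $X$ is. The space $\A$ of
functions $G\to\C$ that are constant on the classes is a \emph{Schur ring}
over $G$ if it is closed under convolution. It is \emph{trivial} if there are
only two classes. It is \emph{primitive} if no subgroup other than $\{0\}$
and $G$ is a union of classes or, equivalently, if every class other than
$\{0\}$ generates $G$. Following \cite{PR}, we call $G$ a \emph{BS-group}
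(Burnside--Schur group) if all primitive Schur rings over $G$ are trivial.

A primitive permutation group with a regular subgroup $G$ yields a primitive
Schur ring over $G$, which is trivial exactly when the permutation group is
doubly transitive. So every BS-group is a \emph{B-group}: all its primitive
overgroups are doubly transitive. The classical theorems on B-groups were
proved in this way; see \cite[\S25]{Wielandt} and \cite{MP}. They cover cyclic
groups of composite order (Schur), abelian groups of composite order with a
cyclic Sylow subgroup (Wielandt), and $\Z_{p^a}\oplus\Z_{p^b}$ with
$a>b\geq1$ (Kochend\"orffer \cite{Koch}). Bercov \cite{Bercov} extended them
to groups in which a Sylow $p$-subgroup, $p$ odd, has only one cyclic factor
of maximal order. Here one has to exclude direct sums of subgroups of equal
order, which carry Hamming schemes.

This leaves the groups whose largest cyclic factor is repeated. Many of those
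of square order contain partial difference sets, which give Schur rings with
three classes \cite{LM,CP,JL}. Over elementary abelian groups there are also
Schur rings coming from quadratic forms and from weakly regular bent
functions \cite{PTFL}. None of these constructions applies to a group such as
$\Z_{p^2}\oplus\Z_{p^2}\oplus\Z_p$. In \cite{PR} Bercov's theorem is
summarized as an equivalence: up to a minor exception, an abelian group is not
a BS-group if and only if it is a direct sum of two subgroups of the same
exponent. We have not been able to consult Bercov's work itself, and we do
not rely on it. However, we know of no proof of the ``if'' part, and in that
generality it is false for infinitely many groups of odd order
(Prop.~\ref{prop:mixed}).

Below we prove that the ``if'' part does hold for all groups of odd prime
power order (Th.~\ref{thm:existence}). Together with the nonexistence result,
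of which we give a complete proof (Th.~\ref{thm:hamming}), this classifies
the abelian BS-groups of odd prime power order
(Th.~\ref{thm:classification}). The case $p=2$ is not settled here.

\section{Some background on Schur rings and Gauss sums}\label{sec:background}

The character group $\widehat G$ is written multiplicatively, and $H^\perp$
denotes the annihilator of a subgroup $H$. The indicator function of a set
$X$ is $\one_X$, and
$\widehat f(\chi)=\sum_{g\in G}f(g)\overline{\chi(g)}$. A \emph{multiplier}
is a unit modulo the exponent of $G$.

\begin{fact}[cf.\ {\cite[Th.~23.9]{Wielandt}}, {\cite[\S2.10]{BCN}}, \cite{MP}]
  \label{fact:schur}
  Let $\A$ be a Schur ring over $G$.
  \begin{enumerate}[(i)]
  \item If $X$ is a class and $u$ is a multiplier, then $uX$ is a class.
  \item The space $\widehat\A=\{\widehat f;f\in\A\}$ is a Schur ring over
    $\widehat G$, the \emph{dual} of $\A$. It is primitive iff $\A$ is
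    primitive, and its own dual is $\A$.
  \end{enumerate}
\end{fact}

\begin{lemma}
  \label{lma:fusion}
  Let $\A$ be a nontrivial primitive Schur ring over $G$ and $\Sigma$ a group
  of multipliers fixing some $z\neq0$. The $\Sigma$-invariant functions in
  $\A$ form a nontrivial primitive Schur ring in which $z$ has the same class
  as in $\A$. The classes of this ring and of its dual are
  $\Sigma$-invariant.
\end{lemma}
\begin{proof}
  These functions and their Fourier transforms are $\Sigma$-invariant. They
  are closed under convolution, and by Fact~\ref{fact:schur}(i) they are
  spanned by the indicators of the sets $\Sigma X$, where $X$ is a class of
  $\A$. Each $\Sigma X\neq\{0\}$ generates $G$. If $z\in X$ then
  $\Sigma X=X\neq G\setminus\{0\}$.
\end{proof}

\begin{fact}[Egawa \cite{Egawa}]
  \label{fact:egawa}
  For $m\neq4$, a distance-regular graph with the intersection array of the
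  Hamming graph $H(d,m)$ is isomorphic to $H(d,m)$.
\end{fact}

Throughout, $p$ is an odd prime. We put $e_t(x)=\exp(2\pi ix/p^t)$ and
$\omega=e_1(1)$, and define
\[
  \gamma_0=1,\qquad\gamma_1=\sum_{x\in\F_p}\omega^{x^2},\qquad
  \gamma_{n+2}=p\gamma_n.
\]

\begin{fact}[cf.\ {\cite[Ch.~1]{BEW}}]
  \label{fact:gauss}
  We have $\gamma_1^2=\pm p$, and
  $\sum_{x\in\Z_{p^t}}e_t(cx^2)=\bigl(\frac cp\bigr)^t\gamma_t$ for
  $p\nmid c$.
\end{fact}

\begin{lemma}
  \label{lma:form}
  Let $N$ be an abelian group of order $p^k$ with $p^tN=0$, $t\geq1$. There
  is a nondegenerate symmetric bilinear form $B\colon N\times N\to\Z_{p^t}$
  such that $Q(x)=B(x,x)$ satisfies
  $\sum_{x\in N}e_t\bigl(cQ(x)\bigr)=\gamma_k$ for every square
  $c\in\Z_{p^t}^\times$.
\end{lemma}
\begin{proof}
  Write $N=\bigoplus_i\Z_{p^{t_i}}$ and let
  $B(x,y)=\sum_ic_ip^{t-t_i}x_iy_i$ with units $c_i$. The sum equals
  $\prod_i\bigl(\frac{c_i}p\bigr)^{t_i}\gamma_{t_i}=\pm\gamma_k$. If all
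  $t_i$ are even, the sign is $+$. If some $t_i$ is odd, the sign can be
  adjusted by the choice of $c_i$.
\end{proof}

\section{Bent Pairs, Level Sets and Primitive Schur Rings}\label{sec:bent}

We look for a function $G\to\F_p$ that behaves like a nondegenerate quadratic
form under multipliers and under the Fourier transform. It will be assembled
from pieces with disjoint supports and disjoint Fourier supports. This way of
combining functions on subquotients is familiar from the building sets of
Davis and Jedwab \cite{DJ} and from the packings of Jedwab and Li \cite{JL}.

\begin{definition}
  \label{dfn:pair}
  Let $\abs G=p^n$, let $C\subseteq G$ be invariant under all multipliers,
  and let $C^*\subseteq\widehat G$. We call $(C,C^*)$ a \emph{bent pair} in
  $G$ if there are maps $F\colon C\to\F_p$ and $F^*\colon C^*\to\F_p$ such
  that $F(ug)=u^2F(g)$ for all multipliers $u$ and
  \begin{equation}
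    \label{eq:pair}
    \sum_{g\in C}\omega^{F(g)}\overline{\chi(g)}=
    \begin{cases}
      \gamma_n\omega^{F^*(\chi)}&\text{if $\chi\in C^*$},\\
      0&\text{if $\chi\notin C^*$}.
    \end{cases}
  \end{equation}
  We also require $F(0)=0$ if $0\in C$, and $F^*(1)=0$ if $1\in C^*$.
\end{definition}

\begin{lemma}
  \label{lma:glue}
  \begin{enumerate}[(i)]
  \item Let $(C_i,C_i^*)$ be bent pairs in $G$. If the $C_i$ are pairwise
    disjoint and the $C_i^*$ are pairwise disjoint, then
    $\bigl(\bigcup C_i,\bigcup C_i^*\bigr)$ is a bent pair.
  \item Let $L\leq M\leq G$ with $\abs L\abs M=\abs G$. The preimages of a
    bent pair in $M/L$ under the natural maps $M\to M/L$ and
    $L^\perp\to\widehat{M/L}$ form a bent pair in $G$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i), add the equations \eqref{eq:pair}. For (ii), compose $F$ and $F^*$
  with the two maps. The sum in \eqref{eq:pair} then vanishes for
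  $\chi\notin L^\perp$, and for $\chi\in L^\perp$ it is $\abs L$ times the
  corresponding sum in $M/L$. If $\abs L=p^l$, then $\abs{M/L}=p^{n-2l}$ and
  $p^l\gamma_{n-2l}=\gamma_n$.
\end{proof}

The basic piece is defined through a quotient of coordinates, as are Dillon's
partial spread functions \cite{Dillon}. A quadratic term takes care of an
additional summand $N$, whose order need not be a square.

\begin{lemma}
  \label{lma:piece}
  Let $H=S\oplus S\oplus N$, where $S=\Z_{p^t}$, $t\geq1$ and $p^tN=0$. Then
  \[
    C=\{(a,b,x)\in H;a\in S^\times\},\qquad
    C^*=\{\chi\in\widehat H;\chi(0,p^{t-1},0)\neq1\}
  \]
  form a bent pair in $H$.
\end{lemma}
\begin{proof}
  Let $\abs N=p^k$, choose $B$ and $Q$ as in Lemma~\ref{lma:form}, and write
  $e=e_t$. The characters of $H$ are
  \[
    \chi(a,b,x)=e\bigl(\alpha a+\beta b+2B(x,\mu)\bigr),\qquad
    (\alpha,\beta,\mu)\in H,
  \]
  and $\chi\in C^*$ iff $\beta\in S^\times$.

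  Let $\theta\colon S\to\F_p$ be the leading digit, that is,
  $\theta(\tau)=\lfloor\tau/p^{t-1}\rfloor$ for $0\leq\tau<p^t$. For
  $j\in\F_p$ and $c\in S$ put
  \[
    w_j(c)=\sum_{\tau\in S}\omega^{j\theta(\tau)}e(-c\tau).
  \]
  From $\theta(\tau+p^{t-1})=\theta(\tau)+1$ we get
  $w_j(c)=\omega^{j-c}w_j(c)$. Hence
  \begin{equation}
    \label{eq:w}
    w_j(c)=0\quad\text{unless}\quad c\equiv j\pmod p.
  \end{equation}

  Every element of $C$ has a unique representation
  $g=a\cdot\bigl(1,\tau-Q(x),x\bigr)$ with $a\in S^\times$, $\tau\in S$,
  $x\in N$. Define $F(g)=a^2\theta(\tau)\in\F_p$. A multiplier changes only
  $a$, so $F(ug)=u^2F(g)$. The left-hand side of \eqref{eq:pair} equals
  \begin{equation}
    \label{eq:piece}
    \sum_{a\in S^\times}w_{a^2}(a\beta)\,e(-\alpha a)
    \sum_{x\in N}e\bigl(a\beta Q(x)-2aB(x,\mu)\bigr).
  \end{equation}
  By \eqref{eq:w} only the terms with $a\equiv\beta\pmod p$ contribute. In
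  particular \eqref{eq:piece} vanishes if $\beta\notin S^\times$.

  Now let $\beta\in S^\times$. In the contributing terms $c=a\beta$ runs
  through all elements of $S$ congruent to $\beta^2$ modulo $p$, and these
  are squares. Since
  \[
    a\beta Q(x)-2aB(x,\mu)=cQ(x-\beta^{-1}\mu)-cQ(\beta^{-1}\mu),
  \]
  the inner sum in \eqref{eq:piece} is
  $\gamma_k\,e\bigl(-cQ(\beta^{-1}\mu)\bigr)$. Put
  $\tau^*=-\beta^{-1}\alpha-Q(\beta^{-1}\mu)$. By \eqref{eq:w} we may extend
  the summation to all $c\in S$, and Fourier inversion turns
  \eqref{eq:piece} into
  \[
    \gamma_k\sum_{c\in S}w_{\beta^2}(c)\,e(c\tau^*)
    =\gamma_kp^t\omega^{\beta^2\theta(\tau^*)}
    =\gamma_{k+2t}\,\omega^{\beta^2\theta(\tau^*)}.\qedhere
  \]
\end{proof}

Let $G$ be an abelian $p$-group of exponent $p^s$, $s\geq1$. We say that $G$
has a \emph{repeated largest factor} if $\Z_{p^s}$ occurs at least twice in
its cyclic decomposition, that is, if $\abs{p^{s-1}G}\geq p^2$.

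\begin{proposition}
  \label{prop:bent}
  If $G$ has a repeated largest factor, then $(G,\widehat G)$ is a bent pair.
\end{proposition}
\begin{proof}
  We use induction on $s$. For $s=1$ let $F=Q$ be the form of
  Lemma~\ref{lma:form} with $N=G$ and $t=1$. Then
  $\sum_g\omega^{Q(g)-2B(g,\mu)}=\gamma_n\omega^{-Q(\mu)}$, as required.

  For $s\geq2$ write $G=\Z_{p^s}^r\oplus K$ with $r\geq2$ and $p^{s-1}K=0$.
  Let $\pi(g)=p^{s-1}g$ and $Z=\pi(G)\cong\F_p^r$. Note that
  $Z\subseteq\ker\pi$. The incidence graph of points (one-dimensional
  subspaces) and hyperplanes of $Z$ is bipartite and regular, and its degree
  is positive because $r\geq2$. By K\"onig's theorem there is a bijection
  $P\mapsto L_P$ from points to hyperplanes with $P\subseteq L_P$. Put
  $M_P=\pi^{-1}(P)$. Then $L_P\leq M_P$ and $\abs{L_P}\abs{M_P}=\abs G$.

  Given $P$, choose a basis $z_1,\dots,z_r$ of $Z$ such that $z_1$ spans $P$
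  and $z_1,z_3,\dots,z_r$ span $L_P$. Lift it to a basis $g_1,\dots,g_r$ of
  $\Z_{p^s}^r$ with $\pi(g_i)=z_i$. Then
  $M_P=\langle g_1,pg_2,\dots,pg_r\rangle\oplus K$, and therefore
  \begin{equation}
    \label{eq:section}
    M_P/L_P\cong\Z_{p^{s-1}}\oplus\Z_{p^{s-1}}\oplus N,\qquad
    N=\Z_{p^{s-2}}^{r-2}\oplus K,
  \end{equation}
  where the first two summands are generated by the images of $g_1$ and
  $pg_2$. Lemma~\ref{lma:piece} with $t=s-1$ and Lemma~\ref{lma:glue}(ii)
  show that
  \[
    C_P=M_P\setminus\ker\pi,\qquad
    C_P^*=\{\chi\in\widehat G;Z\cap\ker\chi=L_P\}
  \]
  form a bent pair in $G$.

  Now fix one point $P_0$. By \eqref{eq:section} the group
  $M_{P_0}/L_{P_0}$ has exponent $p^{s-1}$ and a repeated largest factor,
  whatever $r$ and $K$ are. By induction and Lemma~\ref{lma:glue}(ii),
  $(M_{P_0},L_{P_0}^\perp)$ is a bent pair in $G$. The sets $M_{P_0}$ and
  $C_P$ ($P\neq P_0$) partition $G$. The sets $L_{P_0}^\perp$ and $C_P^*$
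  ($P\neq P_0$) partition $\widehat G$. Lemma~\ref{lma:glue}(i) completes the
  proof.
\end{proof}

For elementary abelian groups, the passage from such a function $F$ to an
association scheme is due to Pott, Tan, Feng and Ling \cite{PTFL}. It works
in the same way for our groups.

\begin{theorem}
  \label{thm:existence}
  Every abelian group $G$ of order $p^n$, $n\geq3$, with a repeated largest
  factor carries a primitive Schur ring with $p+1$ classes.
\end{theorem}
\begin{proof}
  Take $F$ and $F^*$ from Prop.~\ref{prop:bent}. For a multiplier $j$ let
  $\sigma_j$ be the Galois automorphism raising the $p^s$-th roots of unity
  to the $j$-th power. It maps $\gamma_n$ to
  $\bigl(\frac jp\bigr)^n\gamma_n$. Applying $\sigma_j$ to \eqref{eq:pair}
  for the character $\chi^{1/j}$ gives
  \begin{equation}
    \label{eq:galois}
    \sum_{g\in G}\omega^{jF(g)}\overline{\chi(g)}
    =\Bigl(\frac jp\Bigr)^n\gamma_n\,\omega^{jF^*(\chi^{1/j})}.
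  \end{equation}
  For $j=u^2$ we have $jF(g)=F(ug)$, so the left-hand side also equals
  $\gamma_n\omega^{F^*(\chi^{1/u})}$. Thus $F^*(\psi^u)=u^2F^*(\psi)$ for all
  $\psi\in\widehat G$, and the exponent on the right of \eqref{eq:galois} is
  $F^*(\chi)/j$ for every $j$. The level sets $D_a=F^{-1}(a)$, $a\in\F_p$,
  therefore satisfy
  \begin{equation}
    \label{eq:level}
    \widehat{\one_{D_a}}(\chi)=p^{n-1}\one_{\{1\}}(\chi)
    +\frac{\gamma_n}p\sum_{j\in\F_p^\times}\Bigl(\frac jp\Bigr)^n
    \omega^{F^*(\chi)/j-aj}.
  \end{equation}

  The second summand has absolute value at most
  $\varepsilon=(p-1)p^{n/2-1}$. Since $n\geq3$ we have
  $p^{n-1}>2\varepsilon>2$. Hence $\abs{D_a}>\varepsilon>1$, whereas
  $\abs{\widehat{\one_{D_a}}(\chi)}\leq\varepsilon$ for $\chi\neq1$. So no
  nontrivial character is trivial on $D_a$, and $D_a$ generates $G$.

  The $p+1$ sets $\{0\}$, $D_0\setminus\{0\}$, $D_1,\dots,D_{p-1}$ are thus
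  nonempty. They partition $G$, and each is closed under negation. Let $\A$
  be the span of their indicators. By \eqref{eq:level}, $\widehat\A$ is
  contained in the space of functions on $\widehat G$ that are constant on
  each set $\{\chi\neq1;F^*(\chi)=b\}$. This space has dimension at most
  $p+1$, so it equals $\widehat\A$. It is closed under pointwise
  multiplication, and hence $\A$ is closed under convolution. Every class
  other than $\{0\}$ generates $G$, so $\A$ is primitive.
\end{proof}

\begin{remark}
  \label{rmk:parameters}
  By \eqref{eq:level} the eigenmatrix of $\A$ depends only on $p$ and $n$.
  Hence $\A$ has the same structure constants as the Schur ring over $\F_p^n$
  defined by the level sets of the quadratic form of Lemma~\ref{lma:form}.
\end{remark}

\section{The Case of a Single Largest Factor}\label{sec:single}

In this section $G$ is an abelian $p$-group of exponent $p^s$, $s\geq2$, such
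that $Z=p^{s-1}G$ has order $p$. The subgroup $U=\{g\in G;p^{s-1}g=0\}$ has
index $p$ and contains $Z$. Let $\Sigma$ be the group of multipliers
congruent to $1$ modulo $p^{s-1}$. It fixes $U$ pointwise, and its orbits on
$G\setminus U$ are the cosets of $Z$.

For a given Schur ring we write $\kappa(g)$ for the class of $g$ and regard
$\kappa$ as a colouring of $G$.

\begin{lemma}
  \label{lma:majority}
  Let $\A$ be a primitive Schur ring over $G$ with $\Sigma$-invariant
  classes. Then in every coset $g+Z$ at least $p-1$ elements have the same
  colour $\kappa'(g)$. Put
  \[
    E=\{g\in G;\kappa(g)\neq\kappa'(g)\},\qquad
    L=\{g\in G;\kappa'(v+g)=\kappa'(v)\text{ for all }v\in G\}.
  \]
  Then $E\subseteq U$, $Z\leq L\leq G$, and the class $X=\kappa'(0)$
  satisfies $L\setminus\{0\}\subseteq X\subseteq L\cup E$.
\end{lemma}
\begin{proof}
  The function
  \[
    \delta(g)=\abs{\{v\in G;\kappa(v+g)\neq\kappa(v)\}}
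    =\abs G-\sum_{Y\text{ a class}}(\one_Y*\one_{-Y})(g)
  \]
  is constant on classes. In each coset $T$ of $Z$ select a most frequent
  colour, and call the $m_T$ elements of other colours \emph{exceptional}.
  Cosets outside $U$ are monochromatic. Put $\Delta=\sum_Tm_T$.

  Let $z\in Z\setminus\{0\}$. If $\kappa(v+z)\neq\kappa(v)$, then $v$ or
  $v+z$ is exceptional. Hence $\delta(z)\leq2\Delta$, and the inequality is
  strict if two exceptional elements differ by $z$.

  Let $y\notin U$. For $T\subseteq U$ the cosets $T+y$ and $T-y$ are
  monochromatic. So each of $T$ and $T-y$ contains at least $m_T$ elements
  $v$ with $\kappa(v+y)\neq\kappa(v)$. As $U$ and $U-y$ are disjoint,
  $\delta(y)\geq2\Delta$. Equality holds iff each of $T+y$ and $T-y$ has a
  most frequent colour of $T$ for every $T\subseteq U$, and
  $\kappa(v+y)=\kappa(v)$ for all $v\notin U\cup(U-y)$.

  By primitivity every class other than $\{0\}$ meets $G\setminus U$.
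  Therefore $\delta(z)=2\Delta$ for all $z\in Z\setminus\{0\}$, which forces
  $m_T\leq1$ for all $T$. Since $p\geq3$, the most frequent colour is unique.
  Thus $\kappa'$ is well defined, $E\subseteq U$, $\abs E=\Delta$ and
  $Z\leq L$. The condition for equality now reads
  \begin{equation}
    \label{eq:period}
    \delta(y)\leq2\Delta\iff y\in L\qquad(y\notin U).
  \end{equation}

  Let $w\in L\setminus\{0\}$. Then
  $\delta(w)\leq\abs{E\cup(E-w)}\leq2\Delta$. The class of $w$ contains some
  $y\notin U$, and $y\in L$ by \eqref{eq:period}. Hence
  $\kappa(w)=\kappa(y)=\kappa'(y)=X$. This shows
  $L\setminus\{0\}\subseteq X$, $L\not\subseteq U$ and
  $X\setminus U\subseteq L$.

  Finally let $x\in X\setminus E$, and choose $y\in L$ with $x+y\notin U$.
  Then $\kappa(x+y)=\kappa'(x+y)=\kappa'(x)=X$. So $x+y\in L$, and hence
  $x\in L$.
\end{proof}

The next theorem is the form of Bercov's result \cite{Bercov} that we need.
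We derive it by applying Lemma~\ref{lma:majority} both to a Schur ring and to
its dual.

\begin{theorem}
  \label{thm:hamming}
  If $\A$ is a nontrivial primitive Schur ring over $G$, then
  $G=L_1\oplus\dots\oplus L_d$ with $d\geq2$ and
  $\abs{L_1}=\dots=\abs{L_d}$, and $(L_1\cup\dots\cup L_d)\setminus\{0\}$ is
  a class of $\A$.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lma:fusion} we may assume that the classes are
  $\Sigma$-invariant; this does not change the classes that meet $Z$. Let
  $E$, $L$, $X$ be as in Lemma~\ref{lma:majority}. That lemma also applies to
  $\widehat\A$, with $Z^\perp$ in the role of $U$, and yields a subgroup
  $L^*\leq\widehat G$. Let $M\leq G$ be the annihilator of $L^*$.

  We first show $E\subseteq M$. Choose $f\in\A$ with distinct values on
  distinct classes, let $f'(g)$ be its value on $\kappa'(g)$, and put
  $h=f-f'$. The support of $h$ is $E$. Since $f'$ is $Z$-periodic,
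  $\widehat h=\widehat f$ outside $Z^\perp$. For $\lambda\in L^*$ we have
  $\widehat f(\chi\lambda)=\widehat f(\chi)$ whenever
  $\chi,\chi\lambda\notin Z^\perp$. So the Fourier transform of
  $(\overline\lambda-1)h$ vanishes outside two cosets of $Z^\perp$. As
  $p\geq3$, it vanishes on a whole coset $\chi_0Z^\perp$. This means that
  $(\overline\lambda-1)h\overline{\chi_0}$ sums to zero over every coset of
  $Z$. Each such coset contains at most one element of $E$. Hence
  $\lambda=1$ on $E$, as claimed.

  Now $X\subseteq L\cup M$, and $X$ generates $G$, so $L+M=G$. Interchanging
  $\A$ and $\widehat\A$ gives $L^*L^\perp=\widehat G$, that is,
  $M\cap L=\{0\}$. Thus
  \[
    G=L\oplus M,\qquad X=(L\setminus\{0\})\cup(X\cap M).
  \]
  The class $-X$ meets $X$, so $-X=X$. The Cayley graph $\Gamma$ of $G$ with
  respect to $X$ is connected. It is the Cartesian product of the complete
  graph on $m=\abs L$ vertices and a Cayley graph of $M$.

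  Let $\partial(g)$ be the distance from $0$ to $g$ in $\Gamma$. Let $c(g)$
  and $a(g)$ be the numbers of neighbours of $g$ at distance $\partial(g)-1$
  and $\partial(g)$ from $0$, respectively. These three functions are
  constant on classes, because $\A$ is closed under convolution. For $x\in M$
  and $l\in L\setminus\{0\}$ the product structure gives
  \[
    \partial(x+l)=\partial(x)+1,\qquad c(x+l)=c(x)+1,\qquad
    a(x+l)=a(x)+m-2.
  \]
  By primitivity every class other than $\{0\}$ contains such an element
  $x+l$. Induction on $i=\partial(g)$ therefore yields $c(g)=i$ and
  $a(g)=i(m-2)$ for all $g\in G$. So $\Gamma$ is distance-regular. If $d$ is
  its diameter, its valency is $d+d(m-2)=d(m-1)$, and it has the intersection
  array of $H(d,m)$. We have $d\geq2$ because $\A$ is nontrivial. Since $m$
  is odd, $\Gamma\cong H(d,m)$ by Fact~\ref{fact:egawa}.

  Let $L_1,\dots,L_d$ be the maximal cliques through $0$. They have size
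  $m\geq3$, and every edge of $\Gamma$ lies in a unique maximal clique. Given
  $x\in L_i\setminus\{0\}$, choose $x'\in L_i\setminus\{0,x\}$. Then $x+x'$
  is adjacent to $x$ and to $x'$, so it lies in $L_i$. The maximal cliques
  $L_i$ and $x+L_i$ share the edge $\{x,x+x'\}$ and hence coincide. Thus
  $L_i$ is a subgroup. The $L_i$ generate $G$ and $\abs G=m^d$, so their sum
  is direct.
\end{proof}

\section{The Classification}\label{sec:classification}

\begin{theorem}
  \label{thm:classification}
  For an abelian group $G$ of order $p^n$, where $p$ is an odd prime and
  $n\geq2$, the following are equivalent:
  \begin{enumerate}[(i)]
  \item there is a nontrivial primitive Schur ring over $G$;
  \item $G$ has a repeated largest factor, or $G$ is a direct sum of at least
    two subgroups of equal order.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (i)$\Longrightarrow$(ii): If the largest factor is not repeated, then $G$
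  has exponent at least $p^2$, and Th.~\ref{thm:hamming} applies.

  (ii)$\Longrightarrow$(i): Suppose that $G=L_1\oplus\dots\oplus L_d$ with
  $d\geq2$ and all $\abs{L_i}=m$. Partitioning $G$ by the number of nonzero
  coordinates gives the Schur ring of the Hamming scheme, with $d+1$ classes.
  Since $m\geq3$, every element of $L_i$ is a difference of two nonzero
  elements of $L_i$, and hence a difference of two elements of any given
  class other than $\{0\}$. So this ring is primitive
  (cf.\ \cite[Th.~25.7]{Wielandt}). This covers $G=\Z_p\oplus\Z_p$. All other
  groups with a repeated largest factor are covered by
  Th.~\ref{thm:existence}.
\end{proof}

For $n=1$ the partition into singletons shows that $\Z_p$ is not a BS-group.

Ponomarenko and Ryabov \cite{PR} found infinitely many B-groups that are not
BS-groups, all of them nonabelian. There are abelian examples as well.

\begin{corollary}
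  \label{cor:B}
  For $p\geq7$ the group $G=\Z_{p^2}\oplus\Z_{p^2}\oplus\Z_p$ is a B-group
  but not a BS-group.
\end{corollary}
\begin{proof}
  By Th.~\ref{thm:existence}, $G$ is not a BS-group. By
  \cite[Th.~1.1]{Li}, if a primitive group with an abelian regular subgroup
  is neither doubly transitive nor affine, then that subgroup is a direct sum
  of at least two subgroups of equal order. For order $p^5$ this would force
  $G\cong\Z_p^5$. The affine case is impossible too, since
  $\AGL(5,p)\leq\GL(6,p)$ has no element of order $p^2$ for $p\geq7$.
\end{proof}

It remains to justify the claim made in the introduction that repeated
largest factors do not suffice when $\abs G$ is not a prime power. The
following proposition applies, for instance, to
$\Z_{3p}\oplus(\Z_{3p}\oplus\Z_3)$ for all large $p$.

\begin{proposition}
  \label{prop:mixed}
  If $K$ is an abelian group of nonsquare order $q$ and $p>9q^2$, then
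  $G=\Z_p^2\oplus K$ is a BS-group.
\end{proposition}
\begin{proof}
  Put $V=\Z_p^2$ and call its subgroups of order $p$ \emph{lines}. Suppose
  that $\A$ is a nontrivial primitive Schur ring over $G$. By
  Lemma~\ref{lma:fusion} we may assume that its classes are invariant under
  $\F_p^\times$ acting on $V$ alone.

  We begin with the congruence argument of Schur and Wielandt. For a class
  $X$, the $p$-th convolution power of $\one_X$ is congruent modulo $p$ to
  $g\mapsto\abs{\{x\in X;px=g\}}$. The set where it is nonzero modulo $p$ is
  a union of classes inside $K$, so it is contained in $\{0\}$. Hence $p$
  divides $\abs{X\cap(V+v)}$ for $v\in K\setminus\{0\}$. The coset $V+v$
  consists of $v$ and $p+1$ orbits of size $p-1$. So it is either
  monochromatic or split between two classes into a set $\ell_v+v$, with
  $\ell_v$ a line, and its complement. The same holds for $\widehat\A$.

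  Call a line $\ell$ \emph{good} if it is none of the $\ell_v$ and its
  annihilator in $\widehat V$ is none of the corresponding lines for
  $\widehat\A$. All but at most $2q-2$ lines are good. If
  $\chi\in\widehat V$ has a good line as its kernel, then $\chi$ sums to zero
  on each $X\cap(V+v)$ with $v\neq0$. So the class of $\chi\psi$ does not
  depend on $\psi\in\widehat K$. Taking $\psi\neq1$ shows that it does not
  depend on $\chi$ either. By symmetry, a single class $X_1$ of $\A$ contains
  $(\ell\setminus\{0\})+K$ for all good lines $\ell$.

  Thus $W=G\setminus X_1$ is the union of $\{0\}$ and the sets $\ell+E_\ell$,
  where $E_\ell=\{v\in K;\ell+v\subseteq W\}$. Each $v\neq0$ lies in at most
  one $E_\ell$, and $\sum_\ell\abs{E_\ell}<3q$. A nonzero element of a good
  line has at most $9q^2<p$ representations as a difference of two elements
  of $W$, while every element of $\ell+E_\ell-E_\ell$ has at least $p$. So
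  $\ell+E_\ell-E_\ell\subseteq W$, and the nonempty $E_\ell$ are subgroups.
  Hence $W$ is a union of $k\geq1$ subgroups $H_i$ of the form $\ell+E_\ell$,
  which pairwise intersect trivially.

  The convolution square of $\sum_i\one_{H_i}\in\A$ is
  \[
    \sum_i\abs{H_i}\one_{H_i}+\sum_{i\neq j}\one_{H_i+H_j}.
  \]
  The second sum is $V$-periodic and equals $k(k-1)$ on $V$. It is constant
  on $X_1$, which meets every coset of $V$. Hence $H_i\oplus H_j=G$ for all
  $i\neq j$, and the first sum lies in $\A$. As $H_1$ is not a union of
  classes, some other $H_j$ has the same order as $H_1$. Then
  $p^2q=\abs{H_1}^2$, a contradiction.
\end{proof}

\begin{remark}
  \label{rmk:two}
  Th.~\ref{thm:classification} does not carry over verbatim to $p=2$. By the
  enumeration in \cite{Ziv} (see \cite[\S3]{PR}), every group of order $32$
  is a BS-group, including $\Z_4\oplus\Z_4\oplus\Z_2$. We leave the
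  classification of abelian BS-groups of order $2^n$ open.
\end{remark}

\end{document}
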